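\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\newcommand{\bdy}{\partial}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title{Alexander invariants of equivariantly slice periodic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine the Murasugi and Alexander polynomials of equivariantly
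  slice periodic knots, a problem left open by Davis and Naik: they are
  exactly those of equivariantly ribbon knots. We then use the Alexander
  module to obstruct certain equivariantly algebraically slice knots from
  being equivariantly ribbon. We also show that the analogue of the
  equivariant slice-ribbon conjecture is false in dimensions
  $5,9,13,\dots$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A knot $K\subset S^3$ is \emph{$q$-periodic} if it is preserved by a
rotation of order $q\geq2$ whose axis $A$ is disjoint from $K$. It is
\emph{equivariantly slice} if the rotation extends to a smooth
$\ZZ/q$-action on $B^4$ for which $K$ bounds an invariant, smoothly
embedded disk, and \emph{equivariantly ribbon} if it bounds an invariant
ribbon disk in $S^3$. (The action on $B^4$ is not required to be linear,
and there are actions with a knotted fixed disk~\cite{Giffen}.)
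Naik~\cite{Naik} and Cha-Ko~\cite{ChaKo} found periodic knots which are
slice but not equivariantly slice, and more recently the equivariant
$4$-genus has been studied by Boyle-Issa~\cite{BI}. The
\emph{equivariant slice-ribbon conjecture}, stated by
Davis-Naik~\cite{DN}, is that every equivariantly slice knot is
equivariantly ribbon. The goal of this paper is to compare the Alexander
invariants of these two classes of knots.

The image of $A\cup K$ in $S^3/(\ZZ/q)\cong S^3$ is the \emph{quotient
link} $L=A_*\cup K_*$. Let $\Delta_L(x,t)$ be its Alexander polynomial,
where $x$ and $t$ are the meridians of $A_*$ and $K_*$. The
\emph{Murasugi polynomial} $\Delta(g,t)$ of $K$ is the image of
$\Delta_L$ in $\ZZ[\ZZ/q\times\ZZ]$, where $x$ is sent to a generator $g$
of $\ZZ/q$. Equivariantly slice knots have linking number $\pm1$ with the
axis, and in that case Murasugi's formula~\cite{Murasugi} reads
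\begin{equation}\label{eq:murasugi}
  \Delta_K(t)\doteq\prod_{\zeta^q=1}\Delta(\zeta,t).
\end{equation}
Here and below, $\doteq$ denotes equality up to a sign and a monomial,
and a bar denotes the involution inverting all variables.

Davis-Naik proved that $\Delta$ is the Murasugi polynomial of an
equivariantly ribbon knot if and only if
\begin{equation}\label{eq:DN-ribbon}
  \Delta\doteq a\ol{a}\quad\text{for some $a$ with }a(g,1)=1.
\end{equation}
For equivariantly slice knots they obtained only the necessary condition
\begin{equation}\label{eq:DN-slice}
  \Delta\, b\ol{b}\doteq a\ol{a}\quad\text{for some $a,b$ with }a(g,1)=b(g,1)=1.
\end{equation}
Since $\ZZ[\ZZ/q\times\ZZ]$ does not have unique factorization, one
cannot cancel $b$. So, their work does not determine the polynomials of
equivariantly slice knots, and leaves room for a counterexample to the
conjecture which is detected by the Murasugi polynomial. Our first result
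settles this.

\begin{theorem}\label{thm:poly}
  For $q\geq 2$ and $\Delta\in\ZZ[\ZZ/q\times\ZZ]$, the following are
  equivalent:
  \begin{enumerate}[label=($\Delta$-\arabic*),leftmargin=*]
  \item\label{item:slice} $\Delta$ is the Murasugi polynomial of an
    equivariantly slice knot.
  \item\label{item:ribbon} $\Delta$ is the Murasugi polynomial of an
    equivariantly ribbon knot.
  \item\label{item:norm} $\Delta$ satisfies
    Condition~\eqref{eq:DN-ribbon}.
  \end{enumerate}
  Further, there are $2$-periodic knots whose Murasugi polynomials
  satisfy Condition~\eqref{eq:DN-slice} but not
  Condition~\eqref{eq:DN-ribbon}.
\end{theorem}

The equivalence of~\ref{item:ribbon} and~\ref{item:norm} is Davis-Naik's
theorem. The proof of the remaining implication is short. Smith theory
shows that the quotient of a slice disk is a homology concordance from
$L$ to the Hopf link. We can then factor $\Delta_L$ as in Kawauchi's and
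Nakagawa's versions of the Fox-Milnor
theorem~\cite{Kawauchi,Nakagawa}, before setting $x^q=1$.

\begin{corollary}
  Let $p$ be prime and let $\zeta$ be a primitive $p^{\text{th}}$ root of
  unity. The Alexander polynomials of equivariantly slice $p$-periodic
  knots are exactly the polynomials $f\ol{f}$ with
  \[
    f=f_0\prod_{\sigma\in\mathrm{Gal}(\QQ(\zeta)/\QQ)}\sigma(f_1),
  \]
  where $f_0\in\ZZ[t^{\pm1}]$ and $f_1\in\ZZ[\zeta][t^{\pm1}]$ satisfy
  $f_0(1)=f_1(1)=1$ and $f_0\equiv f_1\pmod{1-\zeta}$.
\end{corollary}
\begin{proof}
  The map $a\mapsto(a(1,t),a(\zeta,t))$ identifies $\ZZ[\ZZ/p\times\ZZ]$
  with the ring of pairs which agree modulo $1-\zeta$. Now combine
  Theorem~\ref{thm:poly} with Formula~\eqref{eq:murasugi}.
\end{proof}

For ordinary knots, the agreement between slice and ribbon goes well
beyond polynomials: every algebraically slice knot has the same Seifert
form as a ribbon knot. For periodic knots the corresponding statement is
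false. We recall the equivariant notion of being algebraically slice in
Section~\ref{sec:conventions}; it is the vanishing of the surgery
obstruction of Cappell-Shaneson~\cite{CS}.

\begin{theorem}\label{thm:module}
  There is a link $L$ which, for every $q\geq2$, is the quotient link of
  a $q$-periodic knot $K$ with the following properties:
  \begin{enumerate}[label=($M$-\arabic*),leftmargin=*]
  \item\label{item:alg-slice} The knot $K$ is equivariantly algebraically
    slice.
  \item\label{item:h} We have $\Delta_L\doteq h\ol{h}$, where
    \begin{equation}\label{eq:h}
      h=1+t-t^{-1}-(2-t-t^{-1})^2(x^2+3+x^{-2}).
    \end{equation}
    In particular, $K$ has the Murasugi polynomial of an equivariantly
    ribbon knot.
  \item\label{item:not-ribbon} No periodic knot whose quotient link has
    the same Alexander module as $L$ is equivariantly ribbon, or even
    equivariantly homotopy-ribbon.
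  \end{enumerate}
\end{theorem}

Other ribbon obstructions which are not known to be slice obstructions
were given by Casson-Gordon~\cite{CG} and Friedl~\cite{Friedl}, using
metabelian representations. The one here is abelian. Like Davis-Naik's
proof of Condition~\eqref{eq:DN-ribbon}, it starts from the fact that the
Alexander module of a ribbon disk has a square presentation matrix. We use
this fact at maximal ideals of $\ZZ[x^{\pm1},t^{\pm1}]$, where it says
more than the polynomial does.

We do not settle the equivariant slice-ribbon conjecture itself, since we
do not know whether any knot as in Theorem~\ref{thm:module} is
equivariantly slice. In higher dimensions we can answer that question. Let
$\ZZ/q$ act on $B^{2n+2}\subset\CC^{n+1}$ by rotating the first
coordinate, with fixed disk $F$, and let $A=\bdy F$. Given an invariant
knot $K^{2n-1}\subset S^{2n+1}$ transverse to $A$, call an invariant slice
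disk $D$ for $K$ \emph{simple} if the pair
\[
  \bigl(B^{2n+2}\setminus(D\cup F),\ S^{2n+1}\setminus(K\cup A)\bigr)
\]
is $n$-connected. For $n=1$, invariant ribbon disks are simple. If there
is no group action and $n\geq3$, Levine's ambient surgery
argument~\cite{Levine-cob} gives every slice simple knot a disk with the
corresponding property. (A knot is \emph{simple} if its complement has the
homotopy groups of $S^1$ in degrees less than $n$.)

\begin{theorem}\label{thm:high}
  For every odd $n\geq3$ and every $q\geq2$ there is an invariant simple
  knot $K^{2n-1}\subset S^{2n+1}$, transverse to $A$, which bounds an
  invariant slice disk in $B^{2n+2}$ but bounds no simple one.
\end{theorem}

So, the obstruction in Theorem~\ref{thm:module} cannot be turned into a
slice obstruction by an argument which works in all dimensions.

The paper is arranged as follows. Section~\ref{sec:conventions} fixes
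conventions and recalls how to build periodic knots from Hermitian
matrices. We apply Smith theory to invariant disks in
Section~\ref{sec:quotient} and deduce Theorem~\ref{thm:poly} in
Section~\ref{sec:poly}. Section~\ref{sec:module} gives the obstruction and
proves Theorem~\ref{thm:module}. We finish with Theorem~\ref{thm:high}, in
Section~\ref{sec:high}.

\section{Conventions for quotient links}\label{sec:conventions}

All manifolds and actions are smooth. Let
$\Lambda=\ZZ[x^{\pm1},t^{\pm1}]$. Given a link $L=A_*\cup K_*$ with
exterior $X$, its \emph{Alexander module} is $H_1(X;\Lambda)$, and
$\Delta_L$ is the order of this module. (The order $\ord N$ of a finitely
generated torsion module $N$ over a Noetherian unique factorization domain
is the product of the prime elements $\pi$, each raised to the length of
$N_{(\pi)}$.) If $A_*$ is unknotted and the linking number is $1$ then, for
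each $q$, the preimage of $K_*$ in the $q$-fold cyclic cover branched
along $A_*$ is a $q$-periodic knot with quotient link $L$. Matrices act on
column vectors.

Let $Y$ be the solid torus exterior of the unknot $A_*$, let $U$ be its
core, and let $X_0\cong T^2\times[0,1]$ be the exterior of the Hopf link
$A_*\cup U$. The universal cover of $X_0$ is contractible. So, a framed
link $J\subset X_0$ with null-homotopic components has an equivariant
linking matrix, which is a Hermitian matrix over $\Lambda$. The following
construction is due to Levine~\cite{Levine-link}; it was applied to
periodic knots by Davis-Livingston~\cite{DL}.

\begin{lemma}\label{lem:realize}
  Let $\Theta_0$ be $(1)$ or
  $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, let $Z$ be
  a matrix of the same size with entries in $(t-1)\Lambda$, and let
  $\Theta=\Theta_0+Z+\ol{Z}^T$. Then there is a link $L=A_*\cup K_*$, with
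  $A_*$ unknotted and linking number $1$, whose exterior is obtained from
  $X_0$ by surgery on a framed link $J$ with null-homotopic components and
  equivariant linking matrix $\Theta$. The Alexander module of $L$ is
  $\coker\Theta$.
\end{lemma}
\begin{proof}
  Start with $J$ a $1$-framed unknot or a $0$-framed Hopf link in a small
  ball in $X_0$. Surgery on $J$ does not change $Y$, relative to its
  boundary.

  Given a component $J_j$, take two parallel, oppositely oriented
  meridians of $J_j$ and join them by a short band. Then drag the middle
  of the band across $U$, so that the band runs once around $U$. Call the
  resulting curve $C$. It bounds an embedded disk in $Y\setminus J$. It
  also bounds an embedded disk in $X_0$, made of the two meridional disks
  and the band. From the second disk we see that the lifts of $C$ do not
  link each other, that the equivariant linking number of $C$ with $J_j$
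  is $1-t$ up to a unit, and that its equivariant linking numbers with the
  other components vanish.

  Replace a component $J_i$ by its band sum with $C$, along a band missing
  the interior of the first disk, and keep the integer framings. This does
  not change the framed isotopy class of $J$ in $Y$. By choosing the
  homotopy class of the band and the orientation of $C$, we can add any
  element $\pm x^kt^l(1-t)$ to the $(i,j)$ entry of the linking matrix,
  and simultaneously add its conjugate to the $(j,i)$ entry. (When $i=j$,
  the constant term is determined by the integer framing, which is the
  value of the entry at $x=t=1$.) After finitely many such moves the
  matrix is $\Theta$. Surgery on $J$ still returns $Y$, and we let $K_*$
  be the image of $U$.

  Finally, let $P$ be the trace of the surgery on $X_0$, with outgoing end
  $X$. Then $H_1(P;\Lambda)=0$, the modules $H_2(P;\Lambda)$ and
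  $H_2(P,X;\Lambda)$ are free on the handles, and the map between them is
  $\Theta$. So, $H_1(X;\Lambda)=\coker\Theta$.
\end{proof}

More generally, suppose the quotient link of $K$ is obtained from
$A_*\cup U$ by surgery on a $2m$-component framed link in $X_0$ with
null-homotopic components and linking matrix $\Theta$, and that this
surgery does not change $Y$. If the Hermitian form $\Theta$ vanishes on a
submodule of $\Lambda^{2m}$ whose image under $t\mapsto1$ is a rank $m$
direct summand of $\ZZ[x^{\pm1}]^{2m}$, then we say that $K$ is
\emph{equivariantly algebraically slice}. This condition makes $\Theta$
trivial in the group $\Gamma_4(\Lambda\to\ZZ[x^{\pm1}])$ of~\cite{CS}. We
use it only as a definition.

\section{The quotient of a slice disk}\label{sec:quotient}

\begin{lemma}\label{lem:quotient}
  Suppose that $G=\ZZ/q$ acts on $B^4$ extending the rotation, and that
  the periodic knot $K$ bounds an invariant disk $D$. Then the fixed set
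  is a disk $F$ meeting $D$ transversely in one point, and $G$ acts freely
  outside $F$. Let $W$ be the exterior of the image of $D\cup F$ in
  $B^4/G$. Then $\bdy W=X\cup T$, where $X$ is the exterior of the
  quotient link, $T\cong T^2\times[0,1]$ has first homology generated by
  the meridians $x$ and $t$, and $H_*(W,T;\ZZ)=0$.
\end{lemma}
\begin{proof}
  Let $C\subset G$ have prime order $p$. By Smith theory~\cite[Chapter
  III]{Bredon}, the submanifold $\Fix(C)$ is $\FF_p$-acyclic. So, it is a
  connected surface with boundary $A$, and hence a disk. The group $G$
  acts on this disk fixing its boundary pointwise, and therefore acts
  trivially on it. Thus $\Fix(C)=\Fix(G)=F$ for every such $C$, and $G$
  acts freely outside $F$.

  A generator of $G$ acts on $D$ nontrivially and preserving orientation.
  So, it acts on the tangent plane to $D$ at each fixed point by a
  nontrivial rotation. This implies that $D$ is transverse to $F$, and the
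  Lefschetz theorem then implies that $D\cap F$ is a single point.

  The quotient $V=B^4/G$ is a smooth $4$-manifold with boundary $S^3$. It
  is simply connected because $G$ has a fixed point, and it is rationally
  acyclic by the transfer. By duality, $H_2(V;\ZZ)$ is free and
  $H_3(V;\ZZ)=0$, so $V$ is acyclic. The images of $D$ and $F$ are disks
  meeting transversely in one point. A regular neighborhood of their union
  is a $4$-ball, which meets $W$ in the exterior $T$ of a Hopf link. The
  Mayer-Vietoris sequence now gives $H_*(T)\cong H_*(W)$.
\end{proof}

In particular, $K$ has linking number $\pm1$ with the axis,
$H_1(W;\ZZ)\cong\ZZ^2$, and $\chi(W)=0$. We say that $K$ is
\emph{equivariantly homotopy-ribbon} if the action and the disk can be
chosen so that $\pi_1(X)\to\pi_1(W)$ is surjective.

\begin{lemma}\label{lem:ribbon}
  An equivariantly ribbon knot is equivariantly homotopy-ribbon.
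\end{lemma}
\begin{proof}
  An invariant ribbon disk meets the axis only at the image of the fixed
  point of the action on its domain. (Any other intersection would be a
  double point whose two sheets are exchanged, but the two sheets along a
  ribbon singularity are of different types.) Decompose the ribbon
  invariantly into disks and bands, with the fixed point in one of the
  disks, and push it into $B^4$ with the linear action. In the quotient,
  $L$ is obtained from the split union of a Hopf link and an unlink by
  attaching bands disjoint from $A_*$. So, as in~\cite[Lemma 3.1]{Gordon},
  $W$ is built from $T\times[0,1]$ with $1$- and $2$-handles, and dually
  from $X\times[0,1]$ with $2$- and $3$-handles.
\end{proof}

\section{The Murasugi polynomials of equivariantly slice knots}\label{sec:poly}

\begin{proposition}\label{prop:norm}
  If $K$ is equivariantly slice, with quotient link $L$, then
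  $\Delta_L\doteq h\ol{h}$ for some $h\in\Lambda$ with $h(x,1)=1$.
\end{proposition}
\begin{proof}
  Let $W$, $X$ and $T$ be as in Lemma~\ref{lem:quotient}, and let $Q$ be
  the fraction field of $\Lambda$. The complex $C_*(W,T;\Lambda)$ becomes
  acyclic on setting $x=t=1$, so it is acyclic over $Q$. Let
  $\tau\in Q^\times$ be its Reidemeister torsion. By Milnor's duality
  theorem~\cite{Milnor}, $C_*(W,X;Q)$ is also acyclic, with torsion
  $\ol{\tau}^{\,-1}$. The complex $C_*(T;Q)$ is acyclic with trivial
  torsion. Computing the torsion of $W$ from each of the two pairs, we
  find that $X$ is acyclic over $Q$ with torsion $\tau\ol{\tau}$. With a
  suitable convention for torsion, the torsion of the exterior of a
  two-component link is its Alexander polynomial~\cite{Milnor}. So,
  \[
    \Delta_L\doteq\tau\ol{\tau}.
  \]

  Let $\pi$ be a prime element of $\Lambda$, with valuation $v_\pi$. Then
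  $v_\pi(\Delta_L)=v_\pi(\tau)+v_{\ol{\pi}}(\tau)$. Hence $\pi$ and
  $\ol{\pi}$ divide $\Delta_L$ equally often, and if $\pi\doteq\ol{\pi}$
  then $v_\pi(\Delta_L)$ is even. Since $\Lambda$ has unique
  factorization, $\Delta_L\doteq h\ol{h}$ for some $h\in\Lambda$.

  The linking number is $\pm1$ and $A_*$ is unknotted, so Torres's
  formula~\cite{Torres} gives $\Delta_L(x,1)\doteq1$. Therefore $h(x,1)$
  is a unit of $\ZZ[x^{\pm1}]$, and we may divide $h$ by this unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
  Setting $x=g$ in Proposition~\ref{prop:norm} shows
  that~\ref{item:slice} implies~\ref{item:norm}. Davis-Naik~\cite{DN}
  proved that~\ref{item:norm} implies~\ref{item:ribbon},
  and~\ref{item:ribbon} implies~\ref{item:slice} by
  Lemma~\ref{lem:ribbon}.

  For the last statement, set $g=\pm1$ to identify $\ZZ[\ZZ/2\times\ZZ]$
  with the ring of pairs $(f_+,f_-)$ of Laurent polynomials which agree
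  modulo $2$. Let
  \[
    v=t^3-t+1,\qquad f=t^6-t^2+1,\qquad
    \phi=t^3-t^2+t-1+t^{-1}-t^{-2}+t^{-3}.
  \]
  All three have value $1$ at $t=1$. Modulo $2$ we have $f\equiv v^2$ and
  $\phi\equiv v\ol{v}$. So,
  \[
    \Delta=(f\ol{f},\phi^2),\qquad a=(f\ol{v},\phi v),\qquad b=(v,v)
  \]
  are elements of $\ZZ[\ZZ/2\times\ZZ]$, and they satisfy
  Condition~\eqref{eq:DN-slice}.

  The polynomial $\phi$ is irreducible, being a monomial multiple of the
  $14^{\text{th}}$ cyclotomic polynomial. The polynomial $f=v(t^2)$ is
  irreducible because $v$ is, and a root $\theta$ of $v$ has norm $-1$ and
  so is not a square in $\QQ(\theta)$. Hence, if $\Delta\doteq c\ol{c}$
  then $c_-\doteq\phi$, and $c_+\doteq f$ or $\ol{f}$. Since
  $c_+\equiv c_-\pmod 2$, this would make $v$ and $\ol{v}$ associates in
  $\FF_2[t^{\pm1}]$, which they are not. So, $\Delta$ does not satisfy
  Condition~\eqref{eq:DN-ribbon}.

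  It remains to realize $\Delta$. It is symmetric and $\Delta(g,1)=1$, so
  we can write
  \[
    \Delta=1+(2-t-t^{-1})(r_0+gr_1)
  \]
  with $r_0,r_1\in\ZZ[t^{\pm1}]$ symmetric. Apply Lemma~\ref{lem:realize}
  with $\Theta_0=(1)$ and $Z=(1-t)(r_0+xr_1)$.
\end{proof}

\section{An obstruction from the Alexander module}\label{sec:module}

In this section we prove Theorem~\ref{thm:module}. It is convenient to
work over
\[
  R=\Lambda[(x-1)^{-1},(t-1)^{-1}],
\]
which is a regular unique factorization domain with involution. A circle
whose monodromy is $x$ or $t$ has no homology with coefficients in $R$. We
state the obstruction in all dimensions, for use in
Section~\ref{sec:high}.

\begin{proposition}\label{prop:obstruction}
  Let $W$ be a compact, connected, oriented $(2n+2)$-manifold with a
  homomorphism $\pi_1(W)\to\ZZ^2=\langle x,t\rangle$. Write
  $\bdy W=X\cup T$, where $X$ and $T$ meet along their common boundary.
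  Assume that:
  \begin{enumerate}[label=($W$-\arabic*),leftmargin=*]
  \item\label{item:T} $H_*(T;R)=0$ and $\chi(W)=0$.
  \item\label{item:X} $H_i(X;R)=0$ for $i<n$, and $M=H_n(X;R)$ is a
    torsion module.
  \item\label{item:conn} $H_i(W,X;R)=0$ for $i\leq n$.
  \end{enumerate}
  Then $M$ has a quotient $N$ of projective dimension at most $1$ so that
  $\ord M=\ord N\cdot\ol{\ord N}$, up to a unit of $R$.
\end{proposition}
\begin{proof}
  All coefficients are in $R$. By~\ref{item:conn}, $C_*(W,X)$ is chain
  homotopy equivalent to a finite complex of finitely generated projective
  modules concentrated in degrees $\geq n+1$. By~\ref{item:T} and
  Poincar\'e-Lefschetz duality, $C_*(W)\simeq C_*(W,T)$ is equivalent to
  such a complex concentrated in degrees $\leq n+1$. By~\ref{item:X}
  and~\ref{item:conn}, $H_i(W)=0$ for $i<n$, and $M$ surjects onto
  $N=H_n(W)$. Splitting off the contractible part in low degrees, we see
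  that $C_*(W)$ is equivalent to a two-term complex of projective modules
  \[
    P_{n+1}\stackrel{d}{\longrightarrow}P_n.
  \]
  The cokernel $N$ is torsion, and the two modules have the same rank
  because $\chi(W)=0$. So, $d$ is injective. This shows that $N$ has
  projective dimension at most $1$ and that $H_{n+1}(W)=0$. We therefore
  have an exact sequence
  \[
    0\to H_{n+1}(W,X)\to M\to N\to0.
  \]
  By duality, the first module is the conjugate of the cokernel of the
  dual map $d^*$. At each prime of height one, $d$ is a square matrix over
  a discrete valuation ring, so the cokernels of $d$ and $d^*$ have the
  same length. The formula for $\ord M$ follows.
\end{proof}

Next we write down a module which has no such quotient. Let
\[
  \delta=2-t-t^{-1},\qquad s=x+x^{-1},\qquad\kappa=t-t^{-1},
\]
so $\delta$ and $s$ are symmetric and $\ol{\kappa}=-\kappa$. Consider the
vectors $u=(1-\delta,\delta s)^T$ and $w=(\delta s,1+\delta)^T$, and the
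Hermitian matrix
\begin{equation}\label{eq:Theta}
  \begin{split}
    \Theta&=uw^T+wu^T+\kappa\begin{pmatrix}0&1\\-1&0\end{pmatrix}\\
    &=\begin{pmatrix}
      2\delta s(1-\delta)&1-\delta^2+\delta^2s^2+\kappa\\
      1-\delta^2+\delta^2s^2-\kappa&2\delta s(1+\delta)
    \end{pmatrix}.
  \end{split}
\end{equation}
The polynomial $h$ from Formula~\eqref{eq:h} is
$u_1w_2-u_2w_1+\kappa=1+\kappa-\delta^2(1+s^2)$, and
\begin{equation}\label{eq:det}
  \det\Theta=\kappa^2-(u_1w_2-u_2w_1)^2=-h\ol{h}.
\end{equation}
The vector $e=(\delta s,\delta-1)^T$ is fixed by conjugation and satisfies
$e^Tu=0$. So, from the first expression for $\Theta$,
\begin{equation}\label{eq:isotropic}
  \ol{e}^{\,T}\Theta e=0,\qquad
  e|_{t=1}=\begin{pmatrix}0\\-1\end{pmatrix},\qquad
  \Theta|_{t=1}=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:irreducible}
  The polynomial $h$ is irreducible in $\Lambda$ and in $R$.
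\end{lemma}
\begin{proof}
  We have $-x^2h=\delta^2x^4+(3\delta^2-1-\kappa)x^2+\delta^2$. The
  coefficients have no common factor in $\ZZ[t^{\pm1}]$, because
  $\delta\doteq(t-1)^2$ and the middle coefficient is $-1$ at $t=1$. So,
  in a nontrivial factorization both factors would have positive degree in
  $x$. The leading coefficient does not vanish at $t=-1$, so we would get
  a factorization of $16x^4+47x^2+16$ over $\QQ$. The roots of this
  quartic are purely imaginary, with squares $(-47\pm\sqrt{1185})/32$. A
  proper rational factor would have as its roots one complex conjugate
  pair, and so would have irrational constant term. Thus $h$ is
  irreducible in $\Lambda$. It is not an associate of $x-1$ or $t-1$, so
  it is also irreducible in $R$.
\end{proof}

\begin{lemma}\label{lem:no-quotient}
  The $R$-module $M=\coker\Theta$ has no quotient $N$ of projective
  dimension at most $1$ so that $\ord M=\ord N\cdot\ol{\ord N}$ up to a
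  unit.
\end{lemma}
\begin{proof}
  Suppose that $N$ is such a quotient. By Formula~\eqref{eq:det} and
  Lemma~\ref{lem:irreducible}, we may take $c=\ord N$ to be $h$ or
  $\ol{h}$. We rule out each possibility at one of the maximal ideals
  \[
    \mm_1=(3,\,t+1,\,x^2+1),\qquad\mm_2=(5,\,t+1,\,x-2).
  \]
  Neither contains $x-1$ or $t-1$, so they are maximal ideals of $R$.

  Let $\mm$ be either one, and let $\ell\in\{3,5\}$ be its residue
  characteristic. Then $s\in\mm$, and $\ell$, $t+1$, $s$ form a basis for
  $\mm/\mm^2$. Modulo $(t+1)^2$ we have $\delta\equiv4$ and
  $\kappa\equiv2(t+1)$. So, modulo $\mm^2$,
  \[
    h\equiv-15+2(t+1),\qquad\ol{h}\equiv-15-2(t+1),\qquad
    \Theta\equiv\begin{pmatrix}-24s&h\\\ol{h}&40s\end{pmatrix}.
  \]
  In particular, $h$, $\ol{h}$, $s$ also form a basis for $\mm/\mm^2$.

  Since $N$ has projective dimension at most $1$, the localization $N_\mm$
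  is presented by a square matrix with determinant $c$. As
  $c\in\mm\setminus\mm^2$, this matrix has corank exactly $1$ modulo
  $\mm$. Therefore $N_\mm\cong R_\mm/(c)$. The surjection
  $M_\mm\to N_\mm$ is then given by elements $a_1,a_2\in R_\mm$, not both
  in $\mm$, so that both entries of $(a_1,a_2)\Theta$ are multiples of
  $c$.

  Suppose that $c=\ol{h}$, and take $\mm=\mm_1$. Looking at the second
  entry, $a_1h+40a_2s$ is a multiple of $\ol{h}$ in $\mm/\mm^2$. Since
  $40$ is a unit at $\mm_1$, this forces $a_1,a_2\in\mm$.

  Suppose that $c=h$, and take $\mm=\mm_2$. Looking at the first entry,
  $-24a_1s+a_2\ol{h}$ is a multiple of $h$ in $\mm/\mm^2$. Since $24$ is a
  unit at $\mm_2$, this again forces $a_1,a_2\in\mm$.

  So, both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:module}]
  Since $\delta=(1-t)+\ol{(1-t)}$, the matrix $\Theta$ has the form
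  required in Lemma~\ref{lem:realize}, with
  \[
    Z=\begin{pmatrix}
      2(1-t)s(1-\delta)&-\delta^2+\delta^2s^2+\kappa\\
      0&2(1-t)s(1+\delta)
    \end{pmatrix}.
  \]
  Let $L$ be a link given by that lemma. Item~\ref{item:alg-slice} follows
  from Formula~\eqref{eq:isotropic}, using the submodule generated by $e$.
  Item~\ref{item:h} follows from Formula~\eqref{eq:det} and
  Theorem~\ref{thm:poly}, as $h(x,1)=1$.

  For Item~\ref{item:not-ribbon}, suppose that an equivariantly
  homotopy-ribbon knot has a quotient link with Alexander module
  $\coker\Theta$. Apply Proposition~\ref{prop:obstruction} with $n=1$ to
  the manifold $W$ from Lemma~\ref{lem:quotient}. That lemma
  gives~\ref{item:T}. Condition~\ref{item:X} holds because $x-1$ is
  invertible and $\det\Theta\neq0$. Condition~\ref{item:conn} holds
  because $\pi_1(X)\to\pi_1(W)$ is surjective. The conclusion contradicts
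  Lemma~\ref{lem:no-quotient}. Equivariantly ribbon knots are covered by
  Lemma~\ref{lem:ribbon}.
\end{proof}

\begin{remark}
  There is no such obstruction for ordinary knots. If $N$ is a finitely
  generated torsion module over the two-dimensional ring $\ZZ[t^{\pm1}]$,
  then the quotient of $N$ by its largest finite submodule has the same
  order and has projective dimension at most $1$. The proof of
  Lemma~\ref{lem:no-quotient} uses that $\mm/\mm^2$ is
  three-dimensional, and the third direction is supplied by the axis.
\end{remark}

\section{An analogue in higher dimensions}\label{sec:high}

Fix an odd integer $n\geq3$. The quotient of $S^{2n+1}\subset\CC^{n+1}$ by
the rotation is again $S^{2n+1}$, with branch locus $A_*=\{z_1=0\}$. Let
$U=\{z_2=0\}$. Let $Y\cong S^1\times D^{2n}$ be the exterior of $A_*$, and
let $X_0\cong T^2\times D^{2n-1}$ be the exterior of $A_*\cup U$. We
repeat the construction from Section~\ref{sec:module}. This time the
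isotropic vector $e$ can be represented by an embedded sphere.

We use two results of Wall, for $k\geq3$. First, every $(-1)^k$-Hermitian
matrix over $\ZZ[\pi_1]$ with a quadratic refinement is the intersection
form of a framed cobordism obtained from a given framed
$(2k-1)$-manifold by attaching $k$-handles along null-homotopic
spheres~\cite[Proof of Theorem 5.8]{Wall}. (This part of Wall's proof does
not use that the matrix is invertible.) Second, a class in $\pi_k$ of a
framed $2k$-manifold whose self-intersection invariant $\mu$ vanishes is
represented by an embedded sphere with trivial normal
bundle~\cite[Theorems 1.1 and 5.2]{Wall}.

\begin{proof}[Proof of Theorem~\ref{thm:high}]
  We first construct the knot and its slice disk. The diagonal entries of
  the matrix $\Theta$ from Formula~\eqref{eq:Theta} have the form
  $\mu+\ol{\mu}$, and $n+1$ is even. So, we can attach two
  $(n+1)$-handles to $X_0\times[0,1]$, in the interior of
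  $X_0\times\{1\}$, to get a framed cobordism $P$ with intersection form
  $\Theta$. Let $X$ be its outgoing end. Then $\pi_1(X)=\ZZ^2$. As in
  Lemma~\ref{lem:realize}, $H_i(X;\Lambda)=0$ for $0<i<n$ and
  $H_n(X;\Lambda)=\coker\Theta$.

  Since $\ZZ^2$ has no $2$-torsion, the map $\mu\mapsto\mu+\ol{\mu}$ is
  injective on $\Lambda/\{a-\ol{a}\}$. So, Formula~\eqref{eq:isotropic}
  implies that $\mu(e)=0$, and $e$ is represented by an embedded sphere
  $S\subset P$ with trivial normal bundle. Glue the neighborhood of
  $(U\cap Y)\times[0,1]$ back into $P$. The result is $Y\times[0,1]$ with
  two $(n+1)$-handles attached. It has fundamental group
  $\langle x\rangle$, and its intersection form is $\Theta|_{t=1}$. By
  Formula~\eqref{eq:isotropic}, this form is a hyperbolic plane and $S$
  represents one of its standard basis vectors. Therefore, surgery on $S$
  produces an $h$-cobordism, relative to the boundary, starting at $Y$.
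  The Whitehead group of $\ZZ$ vanishes, so by the $s$-cobordism theorem
  this $h$-cobordism is diffeomorphic to $Y\times[0,1]$, relative to
  $Y\times\{0\}\cup\bdy Y\times[0,1]$.

  The handles and the sphere $S$ are disjoint from
  $(U\cap Y)\times[0,1]$. So, after gluing the neighborhood of
  $A_*\times[0,1]$ back in, we obtain a concordance in
  $S^{2n+1}\times[0,1]$ from $U$ to a knot $K_*$. It is a product near
  $A_*\times[0,1]$, and the exterior of $A_*\cup K_*$ is $X$. Its preimage
  in the $q$-fold cover branched along $A_*\times[0,1]$ is an invariant
  concordance from the standard unknot to a knot $K$. Capping off with the
  linear disk $\{z_2=0\}\subset B^{2n+2}$ gives an invariant slice disk
  for $K$. The exterior of $K$ is obtained from the exterior of the unknot
  by surgery on $n$-spheres, so $K$ is simple.

  Now suppose that $K$ bounds a simple invariant disk $D$. A generator of
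  $\ZZ/q$ acts on $D$ nontrivially and preserving orientation. So, at each
  point of $D\cap F$, the tangent space to $D$ contains the normal plane
  to $F$; that is, $D$ is transverse to $F$. Let $W$ be the exterior of
  the image of $D\cup F$ in the quotient ball, and write $\bdy W=X\cup T$.
  We check the hypotheses of Proposition~\ref{prop:obstruction}.

  The pair $(W,X)$ is $n$-connected, because its $q$-fold cover is. This
  gives $\pi_1(W)=\ZZ^2$ and Condition~\ref{item:conn}. We verified
  Condition~\ref{item:X} above. The manifold $T$ is the union of a circle
  bundle with fiber $t$ and a circle bundle with fiber $x$, meeting along
  a torus bundle. All three are acyclic over $R$, so $H_*(T;R)=0$ and
  $\chi(T)=0$. Finally, $D\cap F$ is the fixed set of a periodic map of a
  disk, so $\chi(D\cap F)=1$ by the Lefschetz theorem. Hence
  \[
    q\,\chi(W)=\chi(B^{2n+2})-\chi(D)-\chi(F)+\chi(D\cap F)=0,
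  \]
  which completes Condition~\ref{item:T}. The conclusion of
  Proposition~\ref{prop:obstruction} now contradicts
  Lemma~\ref{lem:no-quotient}.
\end{proof}

\begin{remark}
  For $n=1$, the class $e$ is represented by an immersed sphere whose
  double points cancel algebraically over $\Lambda$, but we do not know
  how to embed it. By Theorem~\ref{thm:module}, if even one periodic knot
  whose quotient link has Alexander module $\coker\Theta$ is equivariantly
  slice, then the equivariant slice-ribbon conjecture is false.
\end{remark}

\end{document}
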